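\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ERR}{\mathrm{ERR}}

\title{A short proof of the convergence of modified explicit schemes\\ for BSDEs with polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The explicit scheme for a backward stochastic differential equation (BSDE) can blow up when the driver $f$ is monotone but grows polynomially in $y$. Lionnet, dos Reis and Szpruch proved that it converges, with a rate, once $f$ is replaced by any tamed driver $f^h$ from a large class.

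We give a short proof of their theorem. One consequence of Bessel's inequality is applied twice: to the scheme, which bounds its moments, and to the error, where we use the monotonicity of $f$ instead of that of $f^h$. No stability analysis of the scheme is needed.

The argument also gives more. Two of the six assumptions on $f^h$ disappear, and a taming error of size $h^\alpha$ contributes $h^{2\alpha}$ to the squared error instead of $h^\alpha$. In particular, multiplicative taming attains the usual order $1/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Backward stochastic differential equations represent the solutions of semilinear parabolic PDEs, and their time-discretization has been studied intensively following Zhang \cite{Z04} and Bouchard and Touzi \cite{BT04}. We consider, for $t\in[0,T]$, the system
\begin{align}
X_t&=x+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s, \label{sde}\\
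Y_t&=g(X_T)+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s. \label{bsde}
\end{align}
The classical theory asks for a Lipschitz driver. Reaction-diffusion equations lead instead to drivers such as $y-y^3$, which grow polynomially and are only monotone (one-sided Lipschitz) in $y$.

For such drivers, Lionnet, dos Reis and Szpruch showed in \cite{LRS15} that the implicit scheme converges while the explicit one may diverge. In \cite{LRS18} they ran the explicit scheme with a modified driver $f^h$, where $h$ is the time-step, in the spirit of the tamed Euler method for forward equations \cite{HJK12}. Their main theorem bounds the squared error by $Ch+Ch^\mu$ under six assumptions on $f^h$, where $\mu$ depends on how fast $f^h$ approaches $f$.

The proof in \cite{LRS18}, the only one we know, splits the error into local errors and their propagation. It uses a discrete martingale representation, an auxiliary scheme restarted from the exact solution, and moment bounds for both schemes. Propagation is controlled by an ``almost-stability'' estimate, whose remainders are treated in three separate cases. The related schemes of \cite{L16,LRS16} are also analysed through stability and local errors.

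\paragraph*{}
Our proof compares the scheme directly with the exact solution. If $y$ is the exact value and $y'$ the numerical one, we write
\begin{equation}\label{split}
f(t,y,z)-f^h(t,y',z)=\big[f(t,y,z)-f(t,y',z)\big]+(f-f^h)(t,y',z).
\end{equation}
Tested against $y-y'$, the bracket is controlled by the monotonicity of $f$. The last term is small as soon as the scheme has bounded moments. The same moments show that the square of the drift increment, which is the obstacle to stability, costs only $O(h^2)$ per step. So we never compare $f^h$ at two values of $y$, and the auxiliary scheme, the stability estimate and its remainders are not needed. The moment bound and the error bound both come from one elementary inequality, Lemma~\ref{lem:key}.

\paragraph*{}
Several ingredients are borrowed. For forward equations, a splitting like \eqref{split} is used by Sabanis \cite{S13} in his simplification of \cite{HJK12}. Bounding the discrete $Z$ by a conditional variance is standard for BSDE schemes, see \cite{BT04,GT16}. The almost-sure bound of Proposition~\ref{prop:size} is that of \cite[Proposition 3.4]{LRS18}, which we prove here under weaker assumptions. Our contribution is to combine these ideas so that the stability analysis can be skipped. We use no result of \cite{LRS18}. The only outside input is the well-posedness and path regularity of the continuous-time equation, from \cite{LRS15}, which \cite{LRS18} imports as well.

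\paragraph*{}
Section~\ref{sec:setup} states the assumptions and the main result, and deduces the theorem of \cite{LRS18} from it. The proof occupies Sections~\ref{sec:size} and~\ref{sec:conv}. The appendices are complements: Appendix~\ref{app:terminal} removes the moment condition on the numerical terminal value, and Appendix~\ref{app:examples} contains examples. Statements of \cite{LRS18} are numbered as in its arXiv version of July 2016.

\section{Assumptions, scheme and main result}\label{sec:setup}

\paragraph{Notation.}
Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\F_t)_{t\le T}$. Vectors and matrices carry the Euclidean norm, and $^*$ denotes transposition. For $N\ge1$ we put $h=T/N$, $t_i=ih$, $\E_i=\E[\,\cdot\mid\F_{t_i}]$ and $\Delta W_{i+1}=W_{t_{i+1}}-W_{t_i}$. One constant $K>0$, independent of $N$, serves in all the assumptions. The constant $C$ may change from line to line, but never depends on $N$ or $i$. We use $h\le T$ freely.

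\subsection{Assumptions on the continuous-time equation}

The coefficients $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ are $\frac12$-H\"older in time, and Lipschitz with linear growth in space. The function $g:\R^d\to\R^n$ is Lipschitz, and $\xi=g(X_T)$. For some integer $m\ge1$, the driver $f:[0,T]\times\R^n\times\R^{n\times d}\to\R^n$ satisfies, for all values of the arguments,
\begin{description}
\item[(Growth)] $|f(t,y,z)|\le K(1+|y|^m+|z|)$;
\item[(Mon)] $\langle y-y',f(t,y,z)-f(t,y',z)\rangle\le K|y-y'|^2$;
\item[(Reg)] $|f(t,y,z)-f(t',y,z')|\le K(|t-t'|^{1/2}+|z-z'|)$;
\item[(RegY)] $|f(t,y,z)-f(t,y',z)|\le K(1+|y|^{m-1}+|y'|^{m-1})|y-y'|$.
\end{description}
These are the standing assumptions of \cite{LRS18}, and they are in force throughout. We set $\bar Z_i=\frac1h\E_i\int_{t_i}^{t_{i+1}}Z_s\,ds$.

\begin{theorem}[{\cite[Theorems 2.2 and 3.5, Corollary 3.6]{LRS15}}]\label{thm:reg}
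The system \eqref{sde}--\eqref{bsde} has a unique solution, and $\sup_t|Y_t|$ and $\int_0^T|Z_t|^2dt$ have moments of all orders. For each $p\ge2$ there is a constant $C_p$, independent of $N$, such that for all $i$, $s$ and $t$,
\[
\E|\bar Z_i|^p\le C_p,\qquad \E|Y_t-Y_s|^p\le C_p|t-s|^{p/2},\qquad
\sum_{j=0}^{N-1}\E\int_{t_j}^{t_{j+1}}|Z_r-\bar Z_j|^2dr\le C_2h .
\]
\end{theorem}

\subsection{The time-discretization and its assumptions}

Fix $\theta'\in[0,1]$. The modified explicit scheme starts from an $\F_T$-measurable $Y^N_N=\xi^N$ and sets, for $i=N-1,\dots,0$,
\begin{equation}\label{scheme}
\begin{aligned}
Z^N_i&=\E_i\big[\big(Y^N_{i+1}+(1-\theta')hf^h(t_i,Y^N_{i+1},0)\big)H_{i+1}^*\big],\\
Y^N_i&=\E_i\big[Y^N_{i+1}+hf^h(t_i,Y^N_{i+1},Z^N_i)\big].
\end{aligned}
\end{equation}
The $\R^d$-valued weights $H_{i+1}$ and the terminal value satisfy the following.
\begin{description}
\item[(AH)] $\E_iH_{i+1}=0$, $\ \E_i[H_{i+1}H_{i+1}^*]=\Lambda h^{-1}I_d$ with $\Lambda\in[\frac12,1]$, and $\E_i\big|\frac{\Delta W_{i+1}}h-H_{i+1}\big|^2\le K$.
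\item[(A$\xi$)] $\E|\xi-\xi^N|^2\le Kh$, and $\sup_N\E|\xi^N|^p<\infty$ for every $p\ge2$.
\end{description}
Of the measurable function $f^h$ we ask three things, for some $\alpha>0$ and $k\ge m$.
\begin{description}
\item[(T1)] $|f^h(t,y,z)-f^h(t,y,z')|\le K|z-z'|$.
\item[(T2)] $\langle y,f^h(t,y,0)\rangle+h|f^h(t,y,0)|^2\le K(1+|y|^2)$.
\item[(T3)] $|(f-f^h)(t,y,z)|\le Kh^\alpha(1+|y|+|z|)^k$.
\end{description}

For comparison, the assumptions of \cite{LRS18} contain the following four, in our notation.
\begin{description}
\item[(TGrowth)] $|f^h(t,y,z)|\le Kh^{-1/2}(1+|y|)+K|z|$ and $|f^h|\le|f|$.
\item[(TMonGr)] $\langle y,f^h(t,y,z)\rangle\le K(1+|y|^2+|z|^2)$.
\item[(TReg)] $f^h$ satisfies (Reg).
\item[(TCvg)] $|(f-f^h)(t,y,z)|\le K(1+|y|+|z|)^q\rho$ for some $q\ge1$, where $\rho$ is one of
\[
\text{(1) }\ h^\alpha,\qquad \text{(2) }\ \one_{\{|f(t,y,z)|>r_0h^{-\beta}\}},\qquad \text{(3) }\ \one_{\{|y|>r_0h^{-\beta}\}},
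\]
with $\alpha,\beta,r_0>0$.
\end{description}
The other two, (TRegY) and (TMon), require $f^h$ to be Lipschitz and monotone in $y$ up to remainders, which (TCvg) also constrains there. We will not need them.

\begin{remark}[Reading of the assumptions]
In three places we follow the proofs of \cite{LRS18} rather than its wording.
\begin{enumerate}
\item (TMonGr) is printed there with $f$ on the left, but is used and verified for $f^h$.
\item The last bound in (AH) is written there with $\E$, and the proof of its Proposition~4.3 takes $\Delta W_{i+1}/h-H_{i+1}$ to be independent of $\F_{t_i}$. This gives our conditional form. If only $H_{i+1}$ were independent of $\F_{t_i}$, the stated rate would fail (Appendix~\ref{app:examples}).
\item The moments of $\xi^N$ are only said to be finite, but its Proposition~3.5 uses them uniformly in $N$. Appendix~\ref{app:terminal} removes this condition altogether, so both readings are covered.
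\end{enumerate}
\end{remark}

\subsection{Main result and plan of the proof}

Put $\delta Y_i=Y_{t_i}-Y^N_i$ and $\delta Z_i=\bar Z_i-Z^N_i$. The error criterion is
\[
\ERR_N^2=\max_{0\le i\le N}\E|\delta Y_i|^2+\sum_{i=0}^{N-1}h\,\E|\delta Z_i|^2 .
\]

\begin{theorem}\label{thm:main}
Assume (AH), (A$\xi$) and (T1)--(T3). Then $\ERR_N^2\le C(h+h^{2\alpha})$ for all $N\ge1$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 2.4]{LRS18}}]
Assume (AH), (A$\xi$), (TGrowth), (TMonGr), (TReg) and (TCvg). Then $\ERR_N^2\le Ch+Ch^\mu$ for all $N\ge1$, where $\mu=\alpha$ in case (1) and $\mu>0$ is arbitrary in cases (2) and (3). In particular $\ERR_N\to0$.
\end{corollary}

\begin{proof}
We allow $K$ to increase. (TReg) contains (T1), and (TGrowth) and (TMonGr) at $z=0$ give (T2). In case (1), (T3) holds, and $h^{2\alpha}\le T^\alpha h^\alpha$. In the other cases, use
\[
\one_{\{a>r_0h^{-\beta}\}}\le h^{1/2}(a/r_0)^{1/(2\beta)}
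\]
with $a=|f(t,y,z)|$ or $a=|y|$. Together with (Growth) this gives (T3) with $\alpha=\frac12$, so that $\ERR_N^2\le Ch$.
\end{proof}

\paragraph{Plan of the proof.}
We prove a one-step inequality and apply it first to $(Y^N_i,Z^N_i)$, then to $(\delta Y_i,\delta Z_i)$. Each time we conclude by the discrete Gronwall lemma, in the following form. Let $c\ge0$, and let $a_i,b_i,r_i$ be nonnegative, integrable and $\F_{t_i}$-measurable. If $a_i+b_i\le e^{ch}\E_ia_{i+1}+r_i$ for all $i<N$, then
\begin{equation}\label{gronwall}
a_i+\E_i\sum_{j=i}^{N-1}b_j\le e^{cT}\,\E_i\Big[a_N+\sum_{j=i}^{N-1}r_j\Big].
\end{equation}
To see this, multiply the $j$-th inequality by $e^{ct_j}$, apply $\E_i$ and sum over $j\ge i$.

From now on we abbreviate $\varphi_i(z)=f^h(t_i,Y^N_{i+1},z)$.

\section{Size estimates and non-explosion of the scheme}\label{sec:size}

\subsection{A one-step inequality}

By (AH), the constant $1$ and the $d$ coordinates of $(h/\Lambda)^{1/2}H_{i+1}$ are orthonormal given $\F_{t_i}$. Let $V\in L^2$ be $\R^n$-valued. Since $\Lambda\le1$, Bessel's inequality applied to each coordinate of $V$ gives
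\begin{equation}\label{bessel}
|\E_iV|^2+h\,\big|\E_i[VH_{i+1}^*]\big|^2\le\E_i|V|^2 .
\end{equation}

\begin{lemma}\label{lem:key}
Let $V\in L^2$, and let $u$ and $z$ be random variables in $\R^n$ and $\R^{n\times d}$ such that $|u-\E_iV|\le Kh|z|$. Then
\[
|u|^2+\frac h4|z|^2\le(1+4K^2h)\Big(\E_i|V|^2+h\,\big|z-\E_i[VH_{i+1}^*]\big|^2\Big).
\]
\end{lemma}

\begin{proof}
We have $|u|\le|\E_iV|+2K\sqrt h\cdot\frac{\sqrt h}2|z|$. By the Cauchy--Schwarz inequality in $\R^2$, $|u|^2\le(1+4K^2h)(|\E_iV|^2+\frac h4|z|^2)$. Hence
\[
|u|^2+\frac h4|z|^2\le(1+4K^2h)\Big(|\E_iV|^2+\frac h2|z|^2\Big).
\]
Now use $\frac12|z|^2\le|\E_i[VH_{i+1}^*]|^2+|z-\E_i[VH_{i+1}^*]|^2$ and \eqref{bessel}.
\end{proof}

\subsection{Almost-sure and moment estimates}

Multiplying (T2) by $h$ and using Young's inequality gives $h^2|f^h(t,y,0)|^2\le|y|^2+2Kh(1+|y|^2)$. With (T1), it follows that
\begin{equation}\label{linear}
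h|f^h(t,y,z)|\le C(1+|y|+h|z|).
\end{equation}
By \eqref{linear}, \eqref{bessel} and backward induction, the scheme is well defined in $L^2$ whenever $\xi^N\in L^2$.

\begin{proposition}\label{prop:size}
Assume (AH), (T1), (T2) and $\xi^N\in L^2$. Then, for $0\le i\le N$,
\begin{equation}\label{size}
|Y^N_i|^2+\E_i\sum_{j=i}^{N-1}h|Z^N_j|^2\le C\,\E_i\big[1+|\xi^N|^2\big].
\end{equation}
If (A$\xi$) holds, then $\sup_N\max_i\E|Y^N_i|^p<\infty$ for every $p\ge2$.
\end{proposition}

\begin{proof}
Take $u=Y^N_i$, $z=Z^N_i$ and $V=Y^N_{i+1}+h\varphi_i(0)$. By \eqref{scheme},
\[
u-\E_iV=h\,\E_i[\varphi_i(Z^N_i)-\varphi_i(0)],\qquad z-\E_i[VH_{i+1}^*]=-\theta'h\,\E_i[\varphi_i(0)H_{i+1}^*].
\]
The first identity and (T1) show that Lemma~\ref{lem:key} applies. The second and \eqref{bessel} give $h|z-\E_i[VH_{i+1}^*]|^2\le h^2\E_i|\varphi_i(0)|^2$. By (T2),
\begin{align*}
|V|^2+h^2|\varphi_i(0)|^2&=|Y^N_{i+1}|^2+2h\big(\langle Y^N_{i+1},\varphi_i(0)\rangle+h|\varphi_i(0)|^2\big)\\
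&\le|Y^N_{i+1}|^2+2Kh(1+|Y^N_{i+1}|^2).
\end{align*}
Therefore
\[
1+|Y^N_i|^2+\frac h4|Z^N_i|^2\le(1+4K^2h)(1+2Kh)\,\E_i\big[1+|Y^N_{i+1}|^2\big],
\]
and \eqref{gronwall} yields \eqref{size}. The moment bound follows by Jensen's inequality.
\end{proof}

\section{Convergence of the scheme}\label{sec:conv}

\subsection{Regularity of the exact solution over one step}

Set
\[
F_i=\frac1h\int_{t_i}^{t_{i+1}}f(s,Y_s,Z_s)\,ds,\qquad M_i=\int_{t_i}^{t_{i+1}}Z_s\,dW_s,\qquad \varepsilon_i=F_i-f(t_i,Y_{t_{i+1}},\bar Z_i).
\]
The BSDE and It\^o's isometry give
\begin{equation}\label{exact}
Y_{t_{i+1}}+hF_i=Y_{t_i}+M_i,\qquad \bar Z_i=\frac1h\E_i[M_i\Delta W_{i+1}^*].
\end{equation}

\begin{lemma}\label{lem:D}
The variables $D_i=h(|\varepsilon_i|^2+|M_i|^2)$ satisfy $\sum_{i<N}\E D_i\le Ch$.
\end{lemma}

\begin{proof}
First, $\sum_i\E|M_i|^2=\E\int_0^T|Z_s|^2ds<\infty$. Next, by Jensen's inequality, (Reg) and (RegY),
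\[
h|\varepsilon_i|^2\le C\int_{t_i}^{t_{i+1}}\Big(h+|Z_s-\bar Z_i|^2+\big(1+\sup_t|Y_t|\big)^{2m-2}|Y_s-Y_{t_{i+1}}|^2\Big)ds .
\]
The last term of the integrand has expectation at most $Ch$, by the Cauchy--Schwarz inequality and Theorem~\ref{thm:reg} with $p=4$. Sum over $i$ and use the last bound of that theorem.
\end{proof}

\subsection{The one-step error estimate}

\begin{proposition}\label{prop:step}
Assume (AH), (T1)--(T3) and $\xi^N\in L^2$. Define
\begin{align*}
V_i&=\delta Y_{i+1}+h\big(F_i-\varphi_i(\bar Z_i)\big),& \psi_i&=\varphi_i(\bar Z_i)-(1-\theta')\varphi_i(0),\\
\Theta_i&=|V_i|^2+2Kh|M_i|^2+2h^2|\psi_i|^2,& P_i&=\big(1+|Y_{t_{i+1}}|+|Y^N_{i+1}|+|\bar Z_i|\big)^k .
\end{align*}
Then, almost surely,
\begin{align}
|\delta Y_i|^2+\frac h4|\delta Z_i|^2&\le(1+4K^2h)\,\E_i\Theta_i, \label{step1}\\
\Theta_i&\le(1+Ch)|\delta Y_{i+1}|^2+CD_i+Ch(h+h^{2\alpha})P_i^2. \label{step2}
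\end{align}
\end{proposition}

\begin{proof}
By \eqref{exact}, $V_i=Y_{t_i}+M_i-Y^N_{i+1}-h\varphi_i(\bar Z_i)$. Comparing with \eqref{scheme}, and using $\E_iM_i=0$ and $\E_iH_{i+1}=0$, we find
\begin{align*}
\delta Y_i-\E_iV_i&=h\,\E_i[\varphi_i(\bar Z_i)-\varphi_i(Z^N_i)],\\
\delta Z_i-\E_i[V_iH_{i+1}^*]&=\E_i\Big[M_i\Big(\frac{\Delta W_{i+1}}h-H_{i+1}\Big)^*\Big]+h\,\E_i[\psi_iH_{i+1}^*].
\end{align*}
By (T1), the first line has norm at most $Kh|\delta Z_i|$. In the second, apply the Cauchy--Schwarz inequality and (AH) to the first term, and \eqref{bessel} to the other:
\[
h\,\big|\delta Z_i-\E_i[V_iH_{i+1}^*]\big|^2\le2Kh\,\E_i|M_i|^2+2h^2\,\E_i|\psi_i|^2 .
\]
So \eqref{step1} is Lemma~\ref{lem:key} with $u=\delta Y_i$, $z=\delta Z_i$ and $V=V_i$.

For \eqref{step2}, expand
\[
|V_i|^2=|\delta Y_{i+1}|^2+2h\big\langle\delta Y_{i+1},F_i-\varphi_i(\bar Z_i)\big\rangle+h^2|F_i-\varphi_i(\bar Z_i)|^2 .
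\]
As in \eqref{split}, we write
\[
F_i-\varphi_i(\bar Z_i)=\varepsilon_i+\big[f(t_i,Y_{t_{i+1}},\bar Z_i)-f(t_i,Y^N_{i+1},\bar Z_i)\big]+(f-f^h)(t_i,Y^N_{i+1},\bar Z_i).
\]
By (Mon), (T3) and Young's inequality, the cross term is at most
\[
(2K+2)h|\delta Y_{i+1}|^2+h|\varepsilon_i|^2+K^2h^{1+2\alpha}P_i^2 .
\]
Finally, (Growth) and (T3) give $|F_i|\le|\varepsilon_i|+CP_i$ and $|\varphi_i(\bar Z_i)|+|\varphi_i(0)|\le CP_i$. The two terms of $\Theta_i$ that carry a factor $h^2$ are therefore at most $Ch^2(|\varepsilon_i|^2+P_i^2)$. Adding these bounds and $2Kh|M_i|^2$ proves \eqref{step2}.
\end{proof}

\subsection{Proof of convergence (Theorem~\ref{thm:main})}

Theorem~\ref{thm:reg} and Proposition~\ref{prop:size} give $\E P_i^2\le C$. Taking expectations in \eqref{step1} and \eqref{step2}, we obtain
\[
\E|\delta Y_i|^2+\frac h4\E|\delta Z_i|^2\le e^{Ch}\,\E|\delta Y_{i+1}|^2+C\,\E D_i+Ch(h+h^{2\alpha}).
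\]
By \eqref{gronwall}, (A$\xi$) and Lemma~\ref{lem:D},
\[
\ERR_N^2\le C\Big(\E|\xi-\xi^N|^2+\sum_{i<N}\E D_i+h+h^{2\alpha}\Big)\le C(h+h^{2\alpha}).
\]
This proves the theorem. \qed

\appendix

\section{Removing the moment condition on the terminal value}\label{app:terminal}

The uniform moments of $\xi^N$ served only to bound $\E P_i^2$. They can be replaced by a localization, a familiar device for forward equations \cite{HMS02,S13}.

\begin{proposition}
Theorem~\ref{thm:main} and its corollary remain true if (A$\xi$) is reduced to $\E|\xi-\xi^N|^2\le Kh$.
\end{proposition}

\begin{proof}
Let $\Gamma=|\xi-\xi^N|^2$ and $\Xi=1+\sup_t|Y_t|^2+\int_0^T|Z_t|^2dt$. Let $\tau$ be the first $i\in\{0,\dots,N\}$ with $\E_i\Gamma>\E_i\Xi$, and $\tau=\infty$ if there is none. Since $\{\tau=j\}\in\F_{t_j}$,
\[
\kappa_j:=\E\big[(\Xi+\Gamma)\one_{\{\tau=j\}}\big]\le2\,\E\big[\Gamma\one_{\{\tau=j\}}\big],\qquad\text{so}\qquad\sum_{j=0}^N\kappa_j\le2Kh .
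\]
From \eqref{size} and $h|\bar Z_j|^2\le\E_j\int_{t_j}^{t_{j+1}}|Z_s|^2ds$ we get
\begin{equation}\label{crude}
1+|Y_{t_i}|^2+|Y^N_i|^2+\E_i\sum_{j=i}^{N-1}h|\delta Z_j|^2\le C\,\E_i[\Xi+\Gamma].
\end{equation}

\emph{From time $\tau$ on.} By \eqref{crude}, both $\E[|\delta Y_i|^2\one_{\{\tau\le i\}}]$ and
\[
\sum_{j<N}h\,\E\big[|\delta Z_j|^2\one_{\{\tau\le j\}}\big]=\sum_{i<N}\E\Big[\one_{\{\tau=i\}}\sum_{j=i}^{N-1}h|\delta Z_j|^2\Big]
\]
are at most $C\sum_j\kappa_j\le Ch$.

\emph{Before time $\tau$.} Multiply \eqref{step1} by the $\F_{t_i}$-measurable variable $\one_{\{\tau>i\}}=\one_{\{\tau>i+1\}}+\one_{\{\tau=i+1\}}$ and take expectations. On $\{\tau>i+1\}$ we use \eqref{step2}. There \eqref{crude} gives $|Y^N_{i+1}|^2\le C\,\E_{i+1}\Xi$, and $\Xi$ has all moments, so $\E[P_i^2\one_{\{\tau>i+1\}}]\le C$. On $\{\tau=i+1\}$ we use instead the bound
\[
\Theta_i\le C\big(1+|Y_{t_{i+1}}|^2+|Y^N_{i+1}|^2\big)+CD_i+Ch^2\big(1+|Y_{t_{i+1}}|+|\bar Z_i|\big)^{2m},
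\]
which follows from \eqref{linear} and (Growth). With \eqref{crude} and Theorem~\ref{thm:reg}, it gives $\E[\Theta_i\one_{\{\tau=i+1\}}]\le C(\kappa_{i+1}+\E D_i+h^2)$.

Hence $a_i=\E[|\delta Y_i|^2\one_{\{\tau>i\}}]$ and $b_i=\frac h4\E[|\delta Z_i|^2\one_{\{\tau>i\}}]$ satisfy $a_N\le Kh$ and
\[
a_i+b_i\le e^{Ch}a_{i+1}+C\big(\E D_i+\kappa_{i+1}+h^2+h^{1+2\alpha}\big).
\]
By \eqref{gronwall} and Lemma~\ref{lem:D}, $\max_ia_i+\sum_ib_i\le C(h+h^{2\alpha})$. Adding the two parts finishes the proof.
\end{proof}

\section{Verifications and examples}\label{app:examples}

\paragraph{Multiplicative taming.}
For $0<\alpha\le\frac12$, let
\[
f^h(t,y,z)=\frac{f(t,y,z)}{1+h^\alpha|y|^{m-1}} .
\]
(T1) follows from (Reg), and (T3) from $|f-f^h|\le h^\alpha|y|^{m-1}|f|$. By (Mon) and (Growth),
\[
\langle y,f^h(t,y,0)\rangle\le K(|y|^2+|y|),\qquad h^{1/2}|f^h(t,y,0)|\le Kh^{1/2}+Kh^{1/2-\alpha}|y|,
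\]
which gives (T2). For $\alpha=\frac12$ we obtain $\ERR_N\le Ch^{1/2}$, the order proved for the implicit scheme in \cite{LRS15}. The bound of \cite{LRS18} for this taming is $Ch^{1/4}$.

\paragraph{The exponent $2\alpha$ is optimal.}
Take $n=1$, $\xi=\xi^N=0$, $f\equiv1$ and $f^h\equiv(1+h^\alpha)^{-1}$. Then $\delta Y_0=Th^\alpha/(1+h^\alpha)$.

\paragraph{Independence of the weights alone is not enough.}
Take $n=d=1$, $f=f^h=0$, $X_t=e^{W_t-t/2}$, $\xi^N=\xi=X_T$ and $h<1$. Then $Y^N_i=\bar Z_i=X_{t_i}$. For $t_i\ge T/2$, let $A_i=\{X_{t_i}>R_i\}$, with $R_i$ chosen so that $A_i$ has probability $h$. For $t_i<T/2$, let $A_i=\emptyset$. Set $H_{i+1}=(1-2\cdot\one_{A_i})\Delta W_{i+1}/h$.

By symmetry, $H_{i+1}$ is independent of $\F_{t_i}$ and has the law of $\Delta W_{i+1}/h$. Moreover $\E|\Delta W_{i+1}/h-H_{i+1}|^2\le4$. However, $\delta Z_i=2X_{t_i}\one_{A_i}$, so
\[
\frac{\ERR_N^2}{h}\ge4\sum_{T/2\le t_i<T}hR_i^2 ,
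\]
which tends to infinity because $\min_iR_i\to\infty$.

\begin{thebibliography}{LRS18}

\bibitem[BT04]{BT04} B. Bouchard and N. Touzi, \emph{Discrete-time approximation and Monte-Carlo simulation of backward stochastic differential equations}, Stochastic Process. Appl. \textbf{111} (2004), 175--206.

\bibitem[GT16]{GT16} E. Gobet and P. Turkedjiev, \emph{Linear regression MDP scheme for discrete backward stochastic differential equations under general conditions}, Math. Comp. \textbf{85} (2016), 1359--1391.

\bibitem[HJK12]{HJK12} M. Hutzenthaler, A. Jentzen and P. E. Kloeden, \emph{Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients}, Ann. Appl. Probab. \textbf{22} (2012), 1611--1641.

\bibitem[HMS02]{HMS02} D. J. Higham, X. Mao and A. M. Stuart, \emph{Strong convergence of Euler-type methods for nonlinear stochastic differential equations}, SIAM J. Numer. Anal. \textbf{40} (2002), 1041--1063.

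\bibitem[Lio16]{L16} A. Lionnet, \emph{Adapted time steps explicit scheme for monotone BSDEs}, arXiv:1612.00077.

\bibitem[LRS15]{LRS15} A. Lionnet, G. dos Reis and L. Szpruch, \emph{Time discretization of FBSDE with polynomial growth drivers and reaction-diffusion PDEs}, Ann. Appl. Probab. \textbf{25} (2015), 2563--2625.

\bibitem[LRS16]{LRS16} A. Lionnet, G. dos Reis and L. Szpruch, \emph{Full-Projection explicit FBSDE scheme for parabolic PDEs with superlinear nonlinearities}, arXiv:1612.00078.

\bibitem[LRS18]{LRS18} A. Lionnet, G. dos Reis and L. Szpruch, \emph{Convergence and qualitative properties of modified explicit schemes for BSDEs with polynomial growth}, Ann. Appl. Probab. \textbf{28} (2018), 2544--2591; arXiv:1607.06733.

\bibitem[Sab13]{S13} S. Sabanis, \emph{A note on tamed Euler approximations}, Electron. Commun. Probab. \textbf{18} (2013), no. 47.

\bibitem[Zha04]{Z04} J. Zhang, \emph{A numerical scheme for BSDEs}, Ann. Appl. Probab. \textbf{14} (2004), 459--488.

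\end{thebibliography}

\end{document}
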